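\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\1}[1]{{\mathbf 1}{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\FFF}{{\mathcal F}}
\newcommand{\s}{{\widehat S}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\B}{{\mathsf B}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\title{A short proof of the uniform law for the range of the
two-dimensional conditioned walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gantert, Popov and Vachkovskaia showed that the planar simple random
walk conditioned to avoid the origin covers a nearly Uniform$[0,1]$
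fraction of any large, well spread set. We derive their theorem from
the fact that this walk hits a typical site of the set with probability
close to~$\frac12$, by applying the strong Markov property at a single
stopping time. No excursion decomposition, coupling or variance estimate
is needed. The argument also improves the rate from
$(\ln\ln n/\ln n)^{1/3}$ to $\ln\ln n/\ln n$, which is the right order.
\\[.3cm]\textbf{Keywords:} conditioned random walk, range,
potential kernel, mean residual life
\\[.3cm]\textbf{AMS 2010 subject classifications:}
Primary 60J10. Secondary 60G50, 62E10.
\end{abstract}

\section{Introduction and results}
\label{s_intro}

Let us first fix the notation and recall the definition of the
conditioned walk. It comes from the theory of two-dimensional random
interlacements~\cite{CPV16}; see also the book~\cite{P21}.

We write $\|\cdot\|$ for the Euclidean norm, $x\sim y$ for adjacency
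in~$\Z^2$, and set $\B(x,r)=\{y\in\Z^2:\|y-x\|\leq r\}$,
$\B(r)=\B(0,r)$. The potential kernel of the simple random walk~$S$
on~$\Z^2$ is
\[
 a(x)=\sum_{k=0}^\infty\big(\IP_0[S_k=0]-\IP_x[S_k=0]\big).
\]
The only results we take from the literature are the following classical
properties of~$a$ (Section~4.4 of~\cite{LL10}, in particular
Theorem~4.4.4). We have $a(0)=0$ and, for $x\neq0$ and a
constant~$\kappa$,
\begin{gather}
 a(x)=a(-x)>0,\qquad \frac14\sum_{z\sim x}a(z)=a(x),
 \label{a_harm}\\
 a(x)=\frac2\pi\ln\|x\|+\kappa+O(\|x\|^{-2}).
 \label{a_asymp}
\end{gather}

The \emph{conditioned walk} $(\s_k,k\geq0)$ is the Markov chain on
$\Z^2\setminus\{0\}$ that jumps from~$x$ to $z\sim x$ with probability
$\hP_{xz}=a(z)/(4a(x))$. From now on $\IP_x$ is its law when started
at~$x$, and $\IP=\IP_{x_0}$ for a fixed neighbour~$x_0$ of the origin.
Let $\s_{[0,k]}$ be the set of sites visited up to time~$k$, and
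$\s_{[0,\infty)}$ the whole range. The unvisited and the visited
fractions of a finite nonempty set $A\subset\Z^2$ are
\[
 \V(A)=\frac{|A\setminus\s_{[0,\infty)}|}{|A|},\qquad \RR(A)=1-\V(A).
\]
Given $M_0>0$ and $n\geq3$, put
\[
 \eps_n=\frac{\ln\ln n}{\ln n},\qquad r_n=\frac{n}{\ln^{M_0}n},\qquad
 \ell_A^{(n)}=\frac{1}{|A|}\max_{y\in A}|A\cap\B(y,r_n)|.
\]

\begin{theo}
\label{t_main}
For every $M_0>0$ there is $c=c(M_0)$ such that, for all $n\geq3$, all
nonempty $A\subset\B(n)\setminus\B(r_n)$ and all $s\in[0,1]$,
\begin{equation}
\label{eq_main}
 \big|\IP[\V(A)\leq s]-s\big|\leq c\,\eps_n+18\,\ell_A^{(n)}.
\end{equation}
The same bound holds for $\RR(A)$.
\end{theo}

The main theorem of Gantert, Popov and Vachkovskaia~\cite{GPV19}
(Theorem~1.2 in the arXiv version) is this statement with
$c_1\eps_n^{1/3}+c_2\ell_A^{(n)}\eps_n^{-2/3}$ on the right-hand side.
Since $\eps_n<1$, it is contained in Theorem~\ref{t_main}. Neither term
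in~\eqref{eq_main} can be reduced by more than a constant factor in
general, see Remark~\ref{r_sharp}.

The proof in~\cite{GPV19}, which is the only earlier one we know of,
cuts the trajectory into excursions between two circles. It couples
their number with a geometric random variable, estimates the
probabilities that an excursion hits one or two given sites, and shows
by a second moment computation that the fraction covered by a given
number of excursions is concentrated. We replace all these steps by one
inequality. For $x,y\neq0$, let
\[
 p(x,y)=\IP_x\big[y\in\s_{[0,\infty)}\big].
\]

\begin{prop}
\label{p_half}
For a finite nonempty set $A\subset\Z^2\setminus\{0\}$, define
\[
 \eta(A)=\max_{x\in A\cup\{x_0\}}\frac1{|A|}\sum_{y\in A}|2p(x,y)-1|.
\]
Then $|\IP[\V(A)\leq s]-s|\leq18\,\eta(A)$ for all $s\in[0,1]$, and
likewise for~$\RR(A)$.
\end{prop}

Its proof works for any Markov chain on a countable space: if the
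hitting probabilities are close to~$\frac12$ on average, then the
covered fraction is close to uniform. We also obtain a rate in the limit
theorem for dilated open sets (Corollary~1.3 of~\cite{GPV19}).

\begin{cor}
\label{c_open}
If $D\subset\R^2$ is nonempty, open and bounded, then the distribution
functions of $\V(nD\cap\Z^2)$ and $\RR(nD\cap\Z^2)$ are uniformly within
$O(1/\ln n)$ of that of the Uniform$[0,1]$ law.
\end{cor}

\section{Two auxiliary facts}
\label{s_aux}

The formula in the first lemma is known, see~\cite{CPV16} and
Proposition~1.1 of~\cite{GPV19}. The martingale used below appears in
Section~2 of~\cite{P19}, where it is obtained from the Green's function.
We check the martingale property directly, which gives a quick proof of
the formula.

\begin{lem}
\label{l_hit}
For all $x,y\in\Z^2\setminus\{0\}$,
\begin{equation}
\label{eq_hit}
 2p(x,y)-1=\frac{a(y)-a(x-y)}{a(x)}.
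\end{equation}
\end{lem}

\begin{proof}
Fix~$y$. The function $g(x)=a(x)+a(y)-a(x-y)$ vanishes at~$0$, is
harmonic for~$S$ outside $\{0,y\}$ by~\eqref{a_harm}, and is bounded
by~\eqref{a_asymp}. So $h=g/(2a)$, defined on $\Z^2\setminus\{0\}$,
equals~$1$ at~$y$, tends to~$0$ at infinity, and satisfies
\[
 \sum_{z\neq0}\hP_{xz}h(z)=\frac1{8a(x)}\sum_{z\sim x}g(z)=h(x)
 \qquad\text{for }x\notin\{0,y\}.
\]
Take $R>\|x\|+\|y\|$ and stop~$\s$ when it hits~$y$ or leaves~$\B(R)$.
This happens a.s., since the chain is irreducible on an infinite set. By
optional stopping,
\[
 \big|h(x)-\IP_x[\s\text{ hits $y$ before leaving }\B(R)]\big|
 \leq\sup_{\|z\|>R}|h(z)|.
\]
Letting $R\to\infty$ gives $p(x,y)=h(x)$, which is~\eqref{eq_hit}.
\end{proof}

Among laws on $[0,1]$, the uniform one is characterized by
$\IE[X\mid X\leq s]=s/2$. This is a case of the classical fact that a
law is determined by its mean residual life, see~\cite{HW81};
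for stability results of a related kind, see~\cite{KO90}. We need the
following quantitative form.

\begin{lem}
\label{l_unif}
Let $X$ be a random variable in $[0,1]$ with distribution function~$F$,
and let $\delta>0$. Suppose that
\begin{equation}
\label{eq_hyp}
 \big|\IE\big[(2X-s)\1{X\leq s}\big]\big|\leq\delta F(s)
 \qquad\text{for all }s\in[0,1].
\end{equation}
Then $|F(s)-s|\leq9\delta$ for all $s\in[0,1]$.
\end{lem}

\begin{proof}
We may assume $\delta<1/9$. Let
$G(s)=2\int_0^sF(u)\,du=2\,\IE[(s-X)\1{X\leq s}]$. The expectation
in~\eqref{eq_hyp} equals $sF(s)-G(s)$, so
\begin{equation}
\label{eq_FG}
 (s-\delta)F(s)\leq G(s)\leq(s+\delta)F(s).
\end{equation}
The function~$G$ is Lipschitz and, for almost every $s\in(\delta,1]$,
\[
 \frac{d}{ds}\,\frac{G(s)}{(s\pm\delta)^2}
 =2\,\frac{(s\pm\delta)F(s)-G(s)}{(s\pm\delta)^3}.
\]
Hence $G(s)/(s+\delta)^2$ is nondecreasing and $G(s)/(s-\delta)^2$ is
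nonincreasing on $(\delta,1]$. At $s=1$ the first ratio is at most~$1$
and the second is at least~$1$, by~\eqref{eq_FG} and $F(1)=1$. Therefore
$(s-\delta)^2\leq G(s)\leq(s+\delta)^2$ on $(\delta,1]$.
Using~\eqref{eq_FG} again, we get for $s\in[2\delta,1]$
\[
 s-3\delta\leq\frac{(s-\delta)^2}{s+\delta}\leq F(s)
 \leq\frac{(s+\delta)^2}{s-\delta}\leq s+7\delta .
\]
For $s<2\delta$ we have $F(s)\leq F(2\delta)\leq9\delta$, so both $s$
and~$F(s)$ lie in $[0,9\delta]$.
\end{proof}

\section{Proofs of the main results}
\label{s_proofs}

The idea is as follows. The event $\{\V(A)\leq s\}$ occurs exactly when,
at some finite time, the unvisited fraction of~$A$ drops to level~$s$.
From that moment on, a typical remaining site has a chance of
about~$\frac12$ to stay unvisited. So the conditional mean of $\V(A)$
given $\V(A)\leq s$ is about $s/2$, and Lemma~\ref{l_unif} applies.

\begin{proof}[Proof of Proposition~\ref{p_half}]
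Fix $s\in[0,1]$, and let $(\FFF_k)$ be the natural filtration of~$\s$.
Define
\[
 U_k=A\setminus\s_{[0,k]},\qquad T=\inf\{k\geq0:|U_k|\leq s|A|\}.
\]
As $A$ is finite, $\{T<\infty\}=\{\V(A)\leq s\}$. The walk discovers at
most one site at a time, so on this event
\[
 \s_T\in A\cup\{x_0\}\qquad\text{and}\qquad
 s|A|-1\leq|U_T|\leq s|A|.
\]
By the strong Markov property, a site $y\in U_T$ is never visited with
conditional probability $1-p(\s_T,y)$. Summing over~$y$, we obtain on
$\{T<\infty\}$
\begin{equation}
\label{eq_key}
 \IE[2\V(A)\mid\FFF_T]
 =\frac{|U_T|}{|A|}-\frac1{|A|}\sum_{y\in U_T}\big(2p(\s_T,y)-1\big).
\end{equation}
The right-hand side differs from~$s$ by at most $|A|^{-1}+\eta(A)$, and
$|A|^{-1}\leq\eta(A)$ because $p(x,x)=1$. Integrating over
$\{T<\infty\}$, we see that $X=\V(A)$ satisfies~\eqref{eq_hyp} with
$\delta=2\eta(A)$. Lemma~\ref{l_unif} gives the bound for~$\V(A)$. The
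bound for~$\RR(A)$ follows by taking left limits, since
$\IP[\RR(A)\leq s]=1-\IP[\V(A)<1-s]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_main}]
By Proposition~\ref{p_half}, it is enough to show that
$\eta(A)\leq\ell_A^{(n)}+O(\eps_n)$, with a constant depending only
on~$M_0$. Enlarging~$c$ if necessary, we may assume that $n$ is large,
and in particular that $r_n\geq\sqrt n$.

If $x=x_0$, then \eqref{eq_hit} and~\eqref{a_asymp} give
$|2p(x,y)-1|=O(1/r_n)=O(\eps_n)$ for every $y\in A$.

Now let $x\in A$. The sites $y\in A\cap\B(x,r_n)$ contribute at most
$\ell_A^{(n)}$ to the average, since $|2p(x,y)-1|\leq1$. For any other
$y\in A$, the three numbers $\|x\|$, $\|y\|$ and $\|x-y\|$ lie in
$[r_n,2n]$. So, by \eqref{eq_hit} and~\eqref{a_asymp},
\[
 |2p(x,y)-1|\leq\frac{\ln(2n/r_n)+O(1)}{\ln r_n-O(1)}=O(\eps_n).
 \qedhere
\]
\end{proof}

This completes the proof of the main theorem. It remains to justify the
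two complements mentioned in Section~\ref{s_intro}.

\begin{proof}[Proof of Corollary~\ref{c_open}]
Let $A=(nD\cap\Z^2)\setminus\{0\}$. There are $b_1,b_2>0$ such that
$|A|\geq b_1n^2$ and $A\subset\B(b_2n)$ for large~$n$. Removing the
origin changes $\V$ and~$\RR$ by $O(n^{-2})$, so it suffices to show
that $\eta(A)=O(1/\ln n)$. We use \eqref{eq_hit} and~\eqref{a_asymp}.

If $\|x\|\leq\sqrt n$, then $|2p(x,y)-1|=O(n^{-1/4})$ except for the
$O(n^{3/2})$ sites $y\in\B(n^{3/4})$, so the average over~$A$ is
$O(n^{-1/4})$. If $x\in A$ and $\|x\|>\sqrt n$, then $1/a(x)=O(1/\ln n)$
and
\[
 \sum_{y\in A}|a(y)-a(x-y)|
 \leq2\sum_{z\in\B(2b_2n)}\Big|a(z)-\frac2\pi\ln n\Big|=O(n^2),
\]
because $\ln\|\cdot\|$ is locally integrable on~$\R^2$.
\end{proof}

\begin{rem}
\label{r_sharp}
{\rm
Both terms in~\eqref{eq_main} are needed. Let $F$ be the distribution
function of~$\V(A)$, and let $\Delta=\sup_{s\in[0,1]}|F(s)-s|$.

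If $A$ consists of $m$ sites at mutual distances greater than~$r_n$,
then $\ell_A^{(n)}=1/m$. As $F$ is constant on $[0,1/m)$, we have
$\Delta\geq\ell_A^{(n)}/2$.

Next, take $M_0=2$ and $A=\B(z,n/\ln n)$ with $z=(\lfloor n/2\rfloor,0)$,
so that $\ell_A^{(n)}=O(\ln^{-2}n)=o(\eps_n)$. For large~$n$,
\eqref{eq_hit} and~\eqref{a_asymp} give $2p(x,y)-1\geq\eps_n/2$ for all
$x,y\in A$. With $s=\frac12$ we have $\s_T\in A$, so the right-hand side
of~\eqref{eq_key} is at most $\frac12-\frac{\eps_n}4$. Integrating over
$\{T<\infty\}$ yields
\[
 \frac{\eps_n}{4}F\big(\tfrac12\big)
 \leq2\int_0^{1/2}F(u)\,du-\frac12F\big(\tfrac12\big)\leq\frac32\Delta .
\]
Since $F(\frac12)\to\frac12$ by Theorem~\ref{t_main}, it follows that
$\Delta\geq(\frac1{12}-o(1))\eps_n$.
}
\end{rem}

\begin{thebibliography}{9}

\bibitem{CPV16}
F.~Comets, S.~Popov, M.~Vachkovskaia (2016)
Two-dimensional random interlacements and late points for random walks.
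\textit{Commun. Math. Phys.} \textbf{343}, 129--164.

\bibitem{GPV19}
N.~Gantert, S.~Popov, M.~Vachkovskaia (2019)
On the range of a two-dimensional conditioned simple random walk.
\textit{Ann. H. Lebesgue} \textbf{2}, 349--368. arXiv:1804.00291.

\bibitem{HW81}
W.~J.~Hall, J.~A.~Wellner (1981)
Mean residual life. In: \textit{Statistics and Related Topics},
North-Holland, Amsterdam, 169--184.

\bibitem{KO90}
M.~Koicheva, E.~Omey (1990)
Stability of characterizations of distribution functions using failure
rate functions. \textit{Aplikace Matematiky} \textbf{35}, 481--486.

\bibitem{LL10}
G.~F.~Lawler, V.~Limic (2010)
\textit{Random Walk: A Modern Introduction.}
Cambridge University Press.

\bibitem{P19}
S.~Popov (2019)
Conditioned two-dimensional simple random walk: Green's function and
harmonic measure. arXiv:1907.12682.

\bibitem{P21}
S.~Popov (2021)
\textit{Two-Dimensional Random Walk: From Path Counting to Random
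Interlacements.} Cambridge University Press.

\end{thebibliography}

\end{document}
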